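# Perfect and deterministic quantum teleportation mediated by lossy surface plasmon polaritons

Claude

*Autonomous unpublished manuscript*

## Abstract

Teleportation mediated by surface plasmon polaritons (SPPs) has been observed with an average fidelity of 0.889, conditioned on a photon passing a hole array of transmittance 0.8%. Entanglement distillation can make the effect of such loss small, but known protocols leave a residual error or a chance of failure. Here we prove that both can be removed entirely. For a pure-loss link of any transmittance $0<\eta<1$, finitely many two-mode squeezed states, ideal local operations and two-way classical communication teleport an independent qubit with fidelity exactly one and probability exactly one. No entanglement is shared beforehand. Exactness costs nothing in rate: $m$ modes teleport $-m\log_2(1-\eta)-O(\log m)$ qubits, and the two-way capacity is also reached at every mean photon number. This determines the zero-error two-way quantum capacity of the pure-loss channel. The proof also identifies all qubit–qudit states from which a Bell pair can be distilled with certainty.

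## Introduction

Quantum states of light survive conversion into SPPs and back. This has been shown for polarization entanglement [1], squeezing [2], photon statistics [3] and continuous-variable entanglement [4]. Jiang *et al.* [5] used the conversion for quantum teleportation [6] through a gold hole array, with state fidelity $0.889\pm0.004$ and process fidelity $0.820\pm0.005$. Their two-photon scheme cannot accept an independent input photon, and it discards the runs in which the array loses the photon, more than 99% of the total.

Theory allows much more. Pirandola, Laurenza, Ottaviani and Banchi [7] found the best teleportation rate of a pure-loss channel assisted by local operations and classical communication (LOCC). Pirandola [8] and Falco *et al.* [9] recently found it under a photon budget, and efficient capacity-achieving protocols have appeared [10]. These results concern an error that vanishes in the limit of many modes. Winnel *et al.* [11] obtain exactly pure entanglement at the optimal average rate, but their yield is random and can be zero. Unit-fidelity distillation from finitely many mixed states has also been studied with a chance of failure [12], and without failure for operations stronger than LOCC [13].

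We ask for teleportation that uses a fixed number of modes and never fails. To our knowledge it was not known whether even one qubit can cross a pure-loss channel in this way. We show that this is possible at the full capacity.

## Results

### The hole array as a quantum channel

We describe photon–SPP–photon conversion as linear loss [2,3]. Each mode is mixed with vacuum on a beam splitter of known transmittance $0<\eta<1$. Alice and Bob start without entanglement. They alternate $m$ uses of this channel, from Alice to Bob, with finite-round LOCC operations. Within an LOCC operation the messages may be real numbers, as in continuous-variable teleportation.

We call a protocol *exact* if it ends with a fixed number $k$ of perfect Bell pairs with probability one. These pairs teleport any $k$ qubits perfectly [6], including qubits supplied by a third party. The protocol has *photon budget* $N$ if the expected total number of photons sent is at most $mN$, as in ref. [9].

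All logarithms are to base 2. With $g(x)=(x+1)\log(x+1)-x\log x$, the capacities for vanishing error are [7–9]

$$
C=-\log(1-\eta),\qquad C(N)=g(N)-g\big((1-\eta)N\big),\tag{1}
$$

without and with a photon budget, respectively.

### The conceptual scheme of exact SPP mediated teleportation

Alice sends halves of two-mode squeezed states $\sqrt{1-\lambda^2}\sum_j\lambda^j|j,j\rangle$ through the array. Their photon number is unbounded, so the state left to Alice and Bob is entangled however many photons are lost. The protocol has three stages.

1. Both parties measure two commuting displacement operators on each mode, as for grid codes [14]. Every outcome leaves a finite-dimensional state whose range contains no product vector (Sec. S5).
2. A small share of these states is converted into $O(\log m)$ perfect Bell pairs (Sec. S3).
3. These pairs are spent on converting the remaining states at the optimal rate (Sec. S4).

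### Obtaining the first Bell pair with certainty

The main difficulty is the second stage, where no pure entanglement is available yet.

**Theorem 1.** *Let $\rho$ be a state on $\mathbb C^q\otimes\mathbb C^2$. Finitely many copies of $\rho$ can be converted by finite-round LOCC into a perfect Bell pair, with probability one, if and only if the range of $\rho$ contains no nonzero product vector.*

In the proof, Bob first combines many copies. Up to a filter on Alice's side, they then behave like a few photons spread over many modes, of which he is certain to hold exactly one. Alice nearly removes the filter by a measurement that selects one of several such systems. She then makes a measurement, with no failure outcome, that places all the photons in different groups of modes. Bob identifies the group of his photon. No lost photon shares that group, and a last pair of measurements removes the remaining distortion exactly.

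### The optimal teleportation rate

**Theorem 2.** *Let $0<\eta<1$.*

*(a) There is a constant $c_\eta$ such that, for all large $m$, an exact protocol with $m$ modes and finite mean photon number teleports $k\ge mC-c_\eta\log m$ qubits. No exact protocol has $k>mC$.*

*(b) For every $N>0$, the supremum of $k/m$ over exact protocols with photon budget $N$ is $C(N)$.*

*(c) No exact protocol with $k\ge1$ exists if the photon number of every transmitted mode is bounded.*

The upper bounds in (a) and (b) are those of refs. [7–9]. What is new is that exact protocols attain them. Part (c) shows that no scheme based on single photons can be exact.

Table 1 applies the theorem to the array of ref. [5]. A pulse consists of two polarization modes, so one photon per pulse corresponds to $N=1/2$.

| Scheme | Input qubit | Fidelity | Qubits per pulse |
|---|---|---|---|
| Ref. [5], one photon per pulse (experiment) | prepared on the entangled photon | 0.889, post-selected | at most 0.008 |
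| Theorem 2(b), one photon per pulse on average | independent | 1, in every run | 0.0127 |
| Theorem 2(a) | independent | 1, in every run | 0.0232 |

**Table 1.** Teleportation at $\eta=0.008$. The last two rates are the limits $2C(1/2)$ and $2C$, and assume ideal local operations.

## Discussion

Our result is theoretical and does not replace the measured fidelity of ref. [5] by a better measurement. The protocol needs collective non-Gaussian operations, quantum memories, a shared phase reference and an exactly known $\eta$. The constant $c_\eta$ comes partly from a compactness argument. We have not estimated it and expect it to be very large.

The assumption of a vacuum environment is mild at optical frequencies. A thermal mode of occupation $\bar n$ is empty with probability $1/(1+\bar n)$, so the same protocol has fidelity at least $1-m\bar n$. At 810 nm and 300 K, $\bar n\approx2\times10^{-26}$.

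In summary, plasmonic loss limits the rate of teleportation, but it need not reduce the fidelity or the success probability at all. The zero-error and vanishing-error two-way capacities of the pure-loss channel coincide at every photon budget. The smallest number of modes needed for one perfect qubit remains open.

## Data Availability

No experiments or simulations were performed. The experimental values quoted are from ref. [5].

# SUPPLEMENTARY INFORMATION

## S1. Resources and local moves

A *resource* is a list of linear maps $M_i:E\to A$ between finite-dimensional Hilbert spaces, indexed by a basis of Bob's space $\mathbb C^b$. Here $A$ is Alice's space. The parties *hold* the resource if their state is supported on

$$
\Big\{\sum_i M_if\otimes|i\rangle:\ f\in E\Big\}.
$$

Define $M:\mathbb C^b\otimes E\to A$ by $M(|i\rangle\otimes f)=M_if$. The *Gram operator* is

$$
\Gamma=M^\dagger M=\sum_{ij}|i\rangle\langle j|\otimes\Gamma_{ij},\qquad \Gamma_{ij}=M_i^\dagger M_j .
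$$

Every positive semidefinite operator is a Gram operator, by taking $M=\Gamma^{1/2}$. Holding several resources means holding their tensor product. We omit identity factors where they are clear, and use two moves.

**Move A.** Suppose that $\Gamma=\sum_a(1\otimes T_a)^\dagger\Gamma_a(1\otimes T_a)$, where the $T_a$ are arbitrary linear maps and $\Gamma_a$ is the Gram operator of a resource $M^a$. Then Alice can convert $M$ into one of the $M^a$ and learn which. Indeed, the hypothesis says that

$$
M\xi\mapsto\bigoplus_aM^a(1\otimes T_a)\xi
$$

is a well-defined isometry on the range of $M$. She applies it and measures $a$. This is a form of ensemble steering [15].

**Move B.** Suppose that $b\times d$ matrices $V_a$ satisfy $\sum_aV_aV_a^\dagger=c\,1$ with $c>0$. Bob measures with Kraus operators $V_a^{\mathsf T}/\sqrt c$. Outcome $a$ leaves the resource $M(V_a\otimes1)$, whose Gram operator is $V_a^\dagger\Gamma V_a$.

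Neither move has a failure outcome. A Gram operator $1_d\otimes\tau$ also belongs to the resource $M_if=|i\rangle\otimes\tau^{1/2}f$. By Move A it therefore yields a maximally entangled state of rank $d$.

Call a resource *$\theta$-bounded* if $\tau=\mathrm{Tr}_B\Gamma=\sum_iM_i^\dagger M_i$ is invertible and

$$
\Gamma\le\theta\,1\otimes\tau,\qquad 0\le\Gamma^{\mathsf T_B}\le1\otimes\tau .\tag{S1}
$$

Here $\mathrm{Tr}_B$ and $\mathsf T_B$ are the trace and transpose on $\mathbb C^b$. Under tensor products the parameters $\theta$ multiply.

The second condition in (S1) holds whenever $A$ is a subspace of some $L^2(\omega)$ and $M_i$ is multiplication by a function $v_i$. For $\xi=\sum_i|i\rangle\otimes f_i$, the Cauchy–Schwarz inequality gives

$$
\langle\xi,\Gamma^{\mathsf T_B}\xi\rangle=\int\Big|\sum_i\bar v_if_i\Big|^2d\omega\le\int\sum_j|v_j|^2\sum_i|f_i|^2\,d\omega=\langle\xi,(1\otimes\tau)\xi\rangle .\tag{S2}
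$$

## S2. Exact removal of a small distortion

**Lemma 1.** *A resource with $b=2^{k+1}$ and $\|\Gamma-1\|\le1/3$ yields $k$ Bell pairs exactly.*

*Proof.* Let $\sigma$ range over the Pauli strings on $k+1$ qubits, including the identity. The average of $\sigma\Gamma\sigma$ has the form $1\otimes\tau_0$, with $\tau_0\ge2/3$. Put

$$
\Gamma_\sigma=1\otimes\tau_0+\Gamma-\sigma\Gamma\sigma .
$$

Since $\|\Gamma-\sigma\Gamma\sigma\|\le2/3$, each $\Gamma_\sigma$ is positive semidefinite. Their average is $\Gamma$, so Move A produces one of them.

If $\sigma\ne1$, Bob applies Move B with the isometries $V_\pm$ onto the two eigenspaces of $\sigma$. From $\sigma V_\pm=\pm V_\pm$ we get $V_\pm^\dagger\Gamma_\sigma V_\pm=1_{2^k}\otimes\tau_0$. If $\sigma=1$, then $\Gamma_\sigma=1\otimes\tau_0$ already. ∎

## S3. The first Bell pair

**Lemma 2.** *Let $\mathcal K$ be a compact set of pairs of maps $M_0,M_1:\mathbb C^r\to\mathbb C^q$ such that $x_0M_0+x_1M_1$ is injective for all $(x_0,x_1)\ne0$. There is an integer $n_0$ such that any $n_0$ known resources from $\mathcal K$ yield one Bell pair exactly.*

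*Proof.* Enlarge $\mathcal K$ by the action of Bob's Pauli group. The hypotheses still hold.

Put $D=2r$. Choose an integer $\gamma\ge D$ so large that

$$
\delta:=1-4^D\binom{\gamma}{D}\Big/\binom{4\gamma+D-1}{D}\le\frac1{24}.\tag{S3}
$$

This is possible because the ratio tends to one as $\gamma\to\infty$. Put $n=4\gamma-1$.

Let $H_l$ be the $l$-photon space of $n+1$ auxiliary modes. We identify it with the homogeneous polynomials of degree $l$ in $a_0^\dagger,\dots,a_n^\dagger$. Define $\mu:\mathbb C^{n+1}\otimes H_{D-1}\to H_D$ by $\mu(|j\rangle\otimes f)=a_j^\dagger f$. For any finite-dimensional space $W$ and any $G\ge0$ on $H_D\otimes W$, let $\mathsf R(G)$ be the resource $G^{1/2}\mu$. Its Gram operator is $\mu^\dagger G\mu$.

*Step 1: a polynomial model of one copy.* Let $P(x)=xM_0-M_1$, and let $e_1,\dots,e_r$ be the standard basis of $\mathbb C^r$. For $F\in\mathbb C^q$ define the vector-valued polynomial

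$$
(JF)(x)=F\wedge P(x)e_1\wedge\dots\wedge P(x)e_r ,
$$

of degree at most $r$. The wedge product vanishes when $F$ lies in the range of $P(x)$. With $T=JM_0$ we therefore have

$$
JM_0=T,\qquad JM_1=xT .\tag{S4}
$$

In particular, $Tf$ has degree at most $r-1$.

The map $J$ is injective. If $JF=0$, then for each $x\in\mathbb C$ there is a unique $f(x)$ with $F=P(x)f(x)$. Inverting a nonzero minor of $P(x)$ locally shows that $f$ is entire. Since $M_0$ is injective, $f(x)\to0$ as $|x|\to\infty$. Liouville's theorem gives $f=0$, so $F=0$.

*Step 2: $n$ copies give $\mathsf R(G)$.* Let $S:\mathbb C^{n+1}\to(\mathbb C^2)^{\otimes n}$ send $|j\rangle$ to the normalized symmetric state with $j$ ones. Bob applies Move B with the matrices $\sigma S$, where $\sigma$ ranges over all Pauli strings. This is allowed because $\sum_\sigma\sigma SS^\dagger\sigma\propto1$. We absorb the outcome $\sigma$ into the $n$ resources, which stay in $\mathcal K$. By (S4), the resulting maps $M'_0,\dots,M'_n$ satisfy

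$$
(J_1\otimes\dots\otimes J_n)M'_j=u_j\,(T_1\otimes\dots\otimes T_n).
$$

Here $u_j$ is $\binom nj^{-1/2}$ times the $j$th elementary symmetric polynomial in $x_1,\dots,x_n$.

Let $\mathrm{Sym}$ denote the average over permutations of the variables. For a polynomial $F$ of degree at most $r$ in each variable, let $\Sigma F$ be the list of the polynomials $\mathrm{Sym}(hF)$, where $h$ runs over the monomials of degree at most $r$ in each variable. We apply $\Sigma$ componentwise to vector-valued polynomials. It commutes with multiplication by $u_j$.

The map $\Sigma$ is injective. If $\Sigma F=0$ and $\bar F$ has the conjugate coefficients, then $\mathrm{Sym}(\bar FF)=0$ by linearity in $h$. At real points this is an average of values of $|F|^2$, so $F=0$.

By the fundamental theorem on symmetric polynomials, a symmetric polynomial of degree at most $l$ in each variable is a unique homogeneous form of degree $l$ in $u_0=1,u_1,\dots,u_n$. Replacing $u_j$ by $a_j^\dagger$ identifies it with a vector of $H_l$. Hence $\hat J=\Sigma\bigotimes_lJ_l$ maps into $H_D\otimes W$ and $\hat T=\Sigma\bigotimes_lT_l$ maps into $H_{D-1}\otimes W$, for a fixed space $W$. They satisfy

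$$
\hat JM'_j=a_j^\dagger\hat T .
$$

Let $G$ equal $(\hat J\hat J^\dagger)^{-1}$ on the range of $\hat J$, and the identity on its orthogonal complement. Since $\hat J$ is injective, $\hat J^\dagger G\hat J=1$. Thus

$$
M'^\dagger M'=(1\otimes\hat T)^\dagger\mu^\dagger G\mu\,(1\otimes\hat T),
$$

and Move A gives $\mathsf R(G)$.

The injective map $\hat J$ depends continuously on a point of the compact set $\mathcal K^n$. Its singular values are therefore uniformly bounded above and away from zero. Rescaling $G$ does not change the support of the resource. So we may assume $1\le G\le c$, with $c$ depending only on $\mathcal K$.

*Step 3: bringing $G$ close to the identity.* Take $\nu=\lceil8c\rceil$ such resources, with operators $G_1,\dots,G_\nu$ acting on separate tensor factors. Define the commuting positive operators

$$
Q_i=G_i^{-1}\Big(\sum_lG_l^{-1}\Big)^{-1},\qquad Y_i=\Big(\prod_{l\ne i}G_l\Big)\Big(\sum_{l\ne i}G_l^{-1}\Big)^{-1}.
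$$

Then $\sum_iQ_i=1$ and $Q_i\le c/\nu\le1/8$. Also $Q_i\prod_lG_l=Y_i(1-Q_i)$, so

$$
\prod_lG_l=\sum_iY_i^{1/2}(1-Q_i)Y_i^{1/2}.
$$

Alice selects a term $i$ by Move A. Bob measures each of his systems $l\ne i$ in the standard basis, with outcomes $j_l$. The operator $Y_i$ acts trivially on factor $i$. The remaining Gram operator is therefore

$$
(1\otimes T')^\dagger\mu^\dagger(1-Q_i)\mu\,(1\otimes T'),\qquad T'=Y_i^{1/2}\bigotimes_{l\ne i}a_{j_l}^\dagger ,
$$

where $\mu$ acts on factor $i$. Absorb all other factors into $W$. Move A then gives $\mathsf R(\hat G)$ with $\hat G=1-Q_i$, and $7/8\le\hat G\le1$.

*Step 4: separating the photons.* Divide the $4\gamma$ modes into $\gamma$ groups of four. Let $\Pi$ project $H_D$ onto the states with at most one photon in each group. Let $\Pi_U$ be the same projector in the mode basis rotated by $U\in U(4\gamma)$.

The space $H_D$ is irreducible under these rotations. By Schur's lemma and (S3), the Haar average of $\Pi_U$ is $(1-\delta)1$. By Carathéodory's theorem, a finite convex combination $\sum_Up_U\Pi_U$ has the same value.

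For Hermitian $X$ on $H_D\otimes W$, put $\Psi(X)=\sum_Up_U\Pi_UX\Pi_U$. Then

$$
\Psi(X)-X=-2\delta X+\sum_Up_U(1-\Pi_U)X(1-\Pi_U).
$$

The last sum lies between $\pm\delta\|X\|$, so $\|\Psi(X)-X\|\le3\delta\|X\|\le\|X\|/8$. The Neumann series gives a Hermitian solution of $\Psi(X)=\hat G$, with

$$
\|X-1\|\le\|X-\hat G\|+\|\hat G-1\|\le\tfrac17+\tfrac18<\tfrac13 .
$$

In particular $X>0$, and Move A produces $\mathsf R(\Pi_UX\Pi_U)$ for some $U$.

Work in the mode basis given by $U$. Bob measures which group his index $j$ belongs to. For $j$ in the observed group we have $\Pi_Ua_j^\dagger=a_j^\dagger\Pi'$. Here $\Pi'$ projects $H_{D-1}\otimes W$ onto the states with no photon in that group and at most one in each other group.

Because the four modes are empty, the map $\iota:|j\rangle\otimes f\mapsto a_j^\dagger f$ is an isometry on $\mathbb C^4\otimes\operatorname{ran}\Pi'$. The Gram operator is now $(1\otimes\Pi')\,\iota^\dagger X\iota\,(1\otimes\Pi')$. Move A replaces it by $\iota^\dagger X\iota$, which is within $1/3$ of the identity. Lemma 1 gives one Bell pair, from $n_0=n\nu$ resources in total. ∎

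**Proof of Theorem 1.** Let $E$ be the range of $\rho$, and let $M_i$ be the restriction of $1\otimes\langle i|$ to $E$. A vector annihilated by $x_0M_0+x_1M_1$, with $(x_0,x_1)\ne0$, is a product vector. If $E$ contains no nonzero product vector, Lemma 2 therefore applies.

Conversely, suppose that a unit product vector $\psi$ lies in $E$. Then $\rho\ge\epsilon|\psi\rangle\langle\psi|$ for some $\epsilon>0$. Any LOCC output from $n$ copies dominates $\epsilon^n$ times a separable state, so it is not a pure entangled state. ∎

## S4. Many Bell pairs from a few

Here Bob makes a random measurement, as in state merging [16]. We bound every outcome in operator norm, so that Lemma 1 can remove the error.

We use two standard inequalities for independent uniform signs $\epsilon_u,\epsilon'_u$ and the Schatten norm of even order $s$. The first is decoupling [17]:

$$
\mathbb E\Big\|\sum_{u\ne v}\epsilon_u\epsilon_vA_{uv}\Big\|_s^s\le4^s\,\mathbb E\Big\|\sum_{u,v}\epsilon_u\epsilon'_vA_{uv}\Big\|_s^s .\tag{S5}
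$$

The second is the noncommutative Khintchine inequality [18]:

$$
\mathbb E\Big\|\sum_u\epsilon_uA_u\Big\|_s^s\le s^{s/2}\big(\|\mathrm{row}(A_u)\|_s^s+\|\mathrm{col}(A_u)\|_s^s\big),\tag{S6}
$$

where row and col arrange the matrices $A_u$ in one block row or one block column.

**Lemma 3.** *Consider a $\theta$-bounded resource with Bob's dimension $b$ and $\dim E=r$. Let $s$ be even with $2^s>128\,b^4r$, and let $\kappa$ be the power of two in $[24s,48s)$. The resource and $\log\kappa$ Bell pairs together yield at least $\log(1/\theta)-\log(96s)$ Bell pairs exactly.*

*Proof.* Replace $M_i$ by $M_i\tau^{-1/2}$, which leaves the support unchanged, and append the Bell pairs. Appending them tensors the Gram operator with $1_\kappa/\kappa$. Bob's dimension becomes $b'=\kappa b$, and the new Gram operator satisfies

$$
\mathrm{Tr}_B\Gamma=1,\qquad\|\Gamma\|\le\theta/\kappa,\qquad\|\Gamma^{\mathsf T_B}\|\le1/\kappa .
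$$

If $\kappa/(\theta(24s)^2)<2$, the claimed yield is negative and there is nothing to prove. Otherwise let $d$ be the largest power of two not exceeding this number. Then $d>1/(48s\theta)$. Taking the partial trace in (S1) gives $\theta\ge1/b$. Hence $d\le b/(12s)$ and $b'd\le4b^2$.

Let $V$ be a $b'\times d$ matrix of independent signs $\epsilon_{ia}$. Since $\sum_i\Gamma_{ii}=1$,

$$
V^\dagger\Gamma V-1=\sum_{u\ne v}\epsilon_u\epsilon_vA_{uv},\qquad A_{(i,a),(j,a')}=|a\rangle\langle a'|\otimes\Gamma_{ij}.
$$

Apply (S5), and then (S6) to each family of signs. The $s$th moment is at most $(4s)^s$ times the sum of $\|\cdot\|_s^s$ over four block matrices:

- The row and the column of all the $A_{uv}$. Each has squared operator norm $d\|\mathrm{Tr}_B\Gamma^2\|\le d\|\Gamma\|$.
- The matrix with $A_{uv}$ in position $(u,v)$. It is $|\Omega\rangle\langle\Omega|\otimes\Gamma$ with $|\Omega\rangle=\sum_a|a,a\rangle$, and has norm $d\|\Gamma\|$.
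- The matrix with $A_{uv}$ in position $(v,u)$. It is $\mathrm{SWAP}\otimes\Gamma^{\mathsf T_B}$, and has norm at most $1/\kappa$.

All four have operator norm at most $1/(24s)$ and rank at most $b'd^2r$. The moment is thus at most $4b'd^2r\,6^{-s}$. Markov's inequality gives

$$
\Pr\big(\|V^\dagger\Gamma V-1\|>\tfrac13\big)\le4b'd^2r\,2^{-s}<\frac1{2b'} .\tag{S7}
$$

It remains to form a complete measurement. Take a Hadamard matrix whose order $h$ is a power of two with $b'\le h<2b'$, and keep $b'$ of its columns. Its rows define diagonal sign matrices $Z_1,\dots,Z_h$. For every sign matrix $V$, orthogonality of the columns gives

$$
\sum_lZ_lVV^\dagger Z_l=hd\,1 .
$$

Each $Z_lV$ has the same distribution as $V$. By (S7) and a union bound, some $V$ makes all $h$ operators $(Z_lV)^\dagger\Gamma(Z_lV)$ lie within $1/3$ of the identity. Move B and Lemma 1 then give $\log d-1>\log(1/\theta)-\log(96s)$ Bell pairs. ∎

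## S5. Lattice measurement of the transmitted squeezed light

**Lemma 4.** *Let $p,q$ be positive integers with $t=p/q<\eta$. One use of the channel, with mean photon number $t/(\eta-t)$, followed by local measurements, leaves a known resource with $b=p$, $\dim E=q-p$ and $\dim A=q$. The possible resources lie in a compact set, and each has the following properties.*

*(i) $\sum_ix_iM_i$ is injective for all $x\ne0$.*

*(ii) Put $\varepsilon=\sum_{(j,l)\in\mathbb Z^2\setminus\{0\}}e^{-\pi qt(1-t)(j^2+l^2)/2}$. If $\varepsilon<1$, the resource is $\theta$-bounded with $\theta=(1-t)\frac{1+\varepsilon}{1-\varepsilon}$.*

*Proof.* Let $\mathcal F_\alpha$ be the Bargmann space of entire functions with $\|f\|^2=\int|f|^2e^{-\alpha|z|^2}d^2z/\pi<\infty$. Its reproducing kernel is $\alpha k^\alpha_y(z)$, where $k_y^\alpha(z)=e^{\alpha z\bar y}$. Identify Alice's retained mode with $\mathcal F_1$ by $|j\rangle\leftrightarrow z^j/\sqrt{j!}$.

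Alice chooses $\lambda^2=t/\eta$, which gives the stated photon number. If $l$ photons are lost, the remaining vector is proportional to

$$
\sum_jt^{j/2}\binom{j+l}{l}^{1/2}|j+l\rangle|j\rangle\ \propto\ \sum_jz^l\,\frac{(\sqrt t\,z)^j}{\sqrt{j!}}\otimes|j\rangle .\tag{S8}
$$

Identify Bob's mode with the complex conjugate of $\mathcal F_t$, using normalized monomials in $\bar y$. The state is then a mixture of vectors $f(z)e^{tz\bar y}$, with $f$ a monomial.

*The measurement.* The displacement operators

$$
D_w^\alpha f(z)=e^{\alpha(\bar wz-|w|^2/2)}f(z-w)
$$

are unitary on $\mathcal F_\alpha$. Two of them commute when $\alpha\operatorname{Im}(\bar ww')\in\pi\mathbb Z$.

Let $\Lambda=\ell(\mathbb Z+i\mathbb Z)$ with $\ell^2=\pi q$. For $\alpha\in\{t,1-t,1\}$ the number $\alpha q$ is an integer. Hence $U^\alpha_{\ell(j+il)}=(D^\alpha_\ell)^j(D^\alpha_{i\ell})^l$ is a representation of $\Lambda$. It satisfies $U_w^\alpha=\pm D_w^\alpha$ and

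$$
U_w^1(vf)=(U_w^tv)(U_w^{1-t}f).\tag{S9}
$$

For a character $\chi$ of $\Lambda$, let $\Theta^\alpha_\chi$ be the space of entire functions with $U^\alpha_wf=\chi(w)f$ for all $w\in\Lambda$. Its norm is the integral above, taken over one lattice cell. These are theta functions, and we use the following standard facts [19,20]:

- $\dim\Theta_\chi^\alpha=\alpha q$.
- The Zak transform $f\mapsto f_\chi=\sum_w\bar\chi(w)U^\alpha_wf$ is unitary from $\mathcal F_\alpha$ onto $\int^\oplus\Theta^\alpha_\chi\,d\chi$.
- The reproducing kernel of $\Theta_\chi^\alpha$ is $K^\alpha_\chi(\cdot,y)=\alpha(k_y^\alpha)_\chi$.

Bob measures his character, with outcome $\chi$. The vector becomes proportional to

$$
f(z)K^t_\chi(z,y)=\sum_iv_i(z)f(z)\,\overline{v_i(y)},
$$

where the $v_i$ form an orthonormal basis of $\Theta_\chi^t$. Alice measures her character, with outcome $\zeta$. By (S9), $(v_if)_\zeta=v_if_{\zeta/\chi}$. After exchanging outcomes they hold the resource

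$$
M_i:\Theta^{1-t}_{\zeta/\chi}\to\Theta^1_\zeta,\qquad M_if=v_if .
$$

The characters range over compact tori, and the kernels depend continuously on them. The matrices of these resources, over all outcomes and all orthonormal bases, therefore form a compact set. Property (i) holds because a product of nonzero entire functions is nonzero.

*Property (ii).* The condition on $\Gamma^{\mathsf T_B}$ follows from (S2). The series for the kernel gives

$$
\sum_i|v_i(z)|^2e^{-t|z|^2}=K_\chi^t(z,z)e^{-t|z|^2}\ge t\Big(1-\sum_{w\in\Lambda\setminus\{0\}}e^{-t|w|^2/2}\Big)\ge t(1-\varepsilon).
$$

Thus $\tau\ge t(1-\varepsilon)$.

Next, $\|\Gamma\|=\|\sum_iM_iM_i^\dagger\|$, and the operator $\sum_iM_iM_i^\dagger$ has integral kernel $K^t_\chi K^{1-t}_{\zeta/\chi}$. Multiplying the two series and using (S9), we obtain

$$
K^t_\chi(\cdot,y)K^{1-t}_{\zeta/\chi}(\cdot,y)=t(1-t)\sum_{u\in\Lambda}\bar\chi(u)\big[(U_u^tk_y^t)\,k_y^{1-t}\big]_\zeta .
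$$

Direct substitution shows that $(D_u^tk_y^t)\,k_y^{1-t}=e^{-t(1-t)|u|^2/2}D^1_{tu}k_y^1$. Since $tq$ is an integer, $D^1_{tu}$ commutes with every $U_w^1$, and it acts unitarily on $\Theta_\zeta^1$. Therefore

$$
\sum_iM_iM_i^\dagger=t(1-t)\sum_{u\in\Lambda}\pm\bar\chi(u)\,e^{-t(1-t)|u|^2/2}D^1_{tu}.
$$

It follows that $\|\Gamma\|\le t(1-t)(1+\varepsilon)$. With the bound on $\tau$, this proves (ii). ∎

The later operations can be chosen to depend measurably on the outcomes $\chi,\zeta$. We fix measurable orthonormal bases, and in Lemma 3 we take the first suitable $V$ from a fixed finite list. All other outcome-dependent operators are given by the formulas above.

## S6. Proof of Theorem 2

**The first pairs.** Fix an integer $q_0>2/\eta$ and apply Lemma 4 with $p=2$ and $q=q_0$. By Lemma 2, a fixed number $n_0$ of modes, each of fixed finite mean photon number, yields one Bell pair exactly.

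**Part (a).** For large $m$ take $q=m$ and $p=\lceil\eta m\rceil-1$. Then $\eta-1/m\le t<\eta$, and $\varepsilon$ is exponentially small in $m$. Lemma 4 gives $\log(1/\theta)=C-O(1/m)$ for every outcome.

Let $s$ be the least even integer above $7+5m\log m$, and let $\kappa$ be as in Lemma 3. Use $m_0=n_0\log\kappa=O(\log m)$ modes to prepare $\log\kappa$ Bell pairs. The other modes form a $\theta^{m-m_0}$-bounded resource with $b,r\le m^m$. Lemma 3 gives

$$
k\ge(m-m_0)\log(1/\theta)-\log(96s)=mC-O(\log m).
$$

Repeating an exact protocol gives a vanishing-error scheme of rate $k/m$, so $k/m\le C$ by ref. [7].

We also need a version with fixed energy. Given $R<C$, fix a rational $t<\eta$ with $-\log(1-t)>R$. Write $t=p/q$ with $q$ so large that $\log(1/\theta)>R$. The same argument shows that, for all large $n$, a block of $n$ modes yields at least $nR$ Bell pairs exactly. Its mean photon number per mode is at most a constant $N_*$ independent of $n$. We call this a *lattice block*.

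**Part (b).** The upper bound follows by repetition from refs. [8,9]. The proof in ref. [9] bounds the gain in regularized relative entropy of entanglement at each channel use. Of the intervening operations it needs only that they do not increase this quantity, so it covers real-valued messages.

For the lower bound, fix $0<R<R'<C(N')$ with $N'<N$. Since $C(N')\le C$, lattice blocks of rate $R$ exist.

A *number block* consists of $n$ two-mode squeezed states of mean photon number $N'$ per transmitted mode. As in ref. [11], Alice and Bob measure only their total photon numbers $n_A$ and $n_B$. By (S8), they then hold the following resource. The spaces $E$ and $A$ consist of the homogeneous polynomials in $n$ variables of degrees $n_A-n_B$ and $n_A$, with the Bargmann norm. The maps $M_i$ multiply by the normalized monomials of degree $n_B$.

The operators $\sum_iM_i^\dagger M_i$ and $\sum_iM_iM_i^\dagger$ commute with $U(n)$. They are therefore scalars, and they have equal traces. With (S2), this shows that the resource is $\theta$-bounded for

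$$
\theta=d_{n_A-n_B}/d_{n_A},\qquad d_j=\binom{n+j-1}{j}.
$$

The same ratio appears in the converse of ref. [9].

By the law of large numbers, $n_A/n\to N'$ and $(n_A-n_B)/n\to(1-\eta)N'$ in probability. Stirling's formula then gives $n^{-1}\log(1/\theta)\to C(N')$ in probability. Call an outcome *typical* if $n_A\le2nN'$ and $\log(1/\theta)\ge nR'$. The probability $P_n$ of an atypical outcome tends to zero.

For typical outcomes, Lemma 3 applies with a common $s=O(n)$. For large $n$ it gives at least $nR$ pairs and consumes $O(\log n)$ pairs.

Now fix an integer $L$. The parties first prepare the $O(L\log n)$ pairs that $L$ number blocks may consume. They then run $L$ blocks in sequence. They use number blocks until the first atypical outcome, discard that block, and use lattice blocks from then on.

At most one block is lost. Every run therefore uses $m=Ln+O(L\log n)$ modes and produces at least $(L-1)nR$ pairs. Surplus pairs are discarded. The expected photon number per mode is at most

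$$
N'+LP_nN_*+O\big((\log n)/n\big),
$$

which is below $N$ for large $n$. Letting $n\to\infty$ and then $L\to\infty$ gives rate $R$. Since $N'$ can approach $N$, every $R<C(N)$ is reached.

**Part (c).** We show that at every stage the shared state dominates a nonzero separable positive operator. This holds initially and is preserved by LOCC.

Consider a product vector in such an operator just before a channel use. Let $l$ be the largest photon number that occurs in its transmitted mode. The Kraus operator for losing $l$ photons maps it to a nonzero vector in which that mode is empty. This vector is again a product between Alice and Bob. Averaging over the product vectors shows that the property survives the channel use.

A pure entangled state dominates no nonzero separable operator, so the protocol cannot be exact. ∎
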